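# A short proof of the exponential-gap lower bound for streaming graph coloring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assadi, Sundaresan and Yazdanyar proved space lower bounds for one-pass streaming algorithms that distinguish $\chi(G)\le kp$ from $\chi(G)\ge k^p$. We give a short, self-contained proof of their theorem. It iterates one reduction, which doubles the size of a clique at the price of one color. The argument covers both parameter ranges of the theorem at once. In the larger range it improves the bound from $n^{1+\Omega(1/\log\log n)}$ to $n^{2-o(1)}$.

## 1. Introduction

The edges of a simple graph $G$ on $[n]=\{1,\dots,n\}$ arrive once each, in adversarial order. How much memory is needed to distinguish a small chromatic number $\chi(G)$ from a large one? Throughout, $\log$ has base 2.

### Previous results

Testing 3-colorability requires $\Omega(n^2)$ bits [ACKP]. Cormode, Dark and Konrad [CDK] proved a near-quadratic bound for $q$ versus $\Omega(q^2)$ colors, for polylogarithmic $q$. The main theorem of Assadi, Sundaresan and Yazdanyar gives an exponential gap.

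**Theorem A** ([ASY], Result 1, in the form stated in their Section 6). *Let $p\ge3$ and $k\ge2$ be integers. Consider one-pass algorithms that distinguish $\chi(G)\le kp$ from $\chi(G)\ge k^p$ with probability at least $2/3$.*

1. *If $p,k=o(\sqrt{\log n})$ and $k=n^{o(1/p^2)}$, they require $n^{2-o(1)}$ space.*
2. *If $3\le p,k\le o(\log n/\log\log n)$ and $p\log k=o(\log n/\log\log n)$, they require $n^{1+\Omega(1/\log\log n)}$ space.*

Thoumi [Tho] later proved an $\Omega(n^2/q^5)$ bound for $q$ versus $(q-1)^2$ colors, and gave an $\widetilde O(n^{3/2})$-space algorithm for 3 versus 7 colors. That work does not treat exponential gaps. To my knowledge, the original proof is the only previous proof of Theorem A.

### What is new

We give a simpler proof, which also yields a stronger statement. The model is defined in Section 2.

**Theorem 1.** *Let $q\ge3$ be an integer with $25\,q\log(2q)\le\log n$. Suppose an $s$-bit one-pass algorithm distinguishes $q$-colorable graphs from graphs containing a clique of size $2^{q-1}$, with error at most $1/3$. Then*
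$$s\ \ge\ n^2\cdot 2^{-16\sqrt{q\,\log(2q)\,\log n}}.$$
*In particular, $s\ge n^{2-o(1)}$ whenever $q=o(\log n/\log\log n)$.*

**Corollary 2.** *Theorem A holds, with the bound $n^{2-o(1)}$ in both parts.*

*Proof.* Put $q=\lceil p\log k\rceil+1$, so that $q\ge3$ and $2^{q-1}\ge k^p$. Since $\log k\le k-1$, we have $q\le p(k-1)+1\le kp$. An algorithm as in Theorem A therefore solves the problem of Theorem 1. The hypotheses of either part give $q=o(\log n/\log\log n)$. ∎

### Why the proof is simpler

The proof in [ASY] uses:

- three constructions of *cluster packing graphs*: one for the base case, one from the disjoint-unique-paths graphs of [AKNS], and one generalizing [FLN+];
- a recursive multi-player input distribution, analyzed by player elimination;
- two direct-sum reductions, one from Index and one from the set-intersection theorem of Assadi and Raz [AR].

We use a worst-case reduction between streaming algorithms (Lemma 4), starting from a trivial base case. Three observations make this enough.

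First, doubling a clique costs only one color. Doubling therefore handles every $k$, and ordinary induced matchings replace cluster packing graphs.

Second, an exact symmetry hides the location of the clique. This removes the set-intersection argument and leaves only the basic Index inequality (Lemma 3).

Third, the induced matchings need not have linear size, even for part 2. One pigeonhole construction (Lemma 5) covers the whole range.

The only outside facts we use are Pinsker's inequality and basic properties of mutual information [CT].

**Credit.** Recursing on contracted pieces of a hidden induced subgraph, and switching those pieces on and off in random groups, are ideas from [ASY]. Random subgraphs of Ruzsa–Szemerédi graphs were introduced into streaming lower bounds by Goel, Kapralov and Khanna [GKK]. Lemma 3 is the standard argument for the Index problem; see [KNR, KNTZ]. Lemma 5 is a variant of the constructions of Behrend [Beh], Ruzsa and Szemerédi [RS], and Fischer et al. [FLN+]. We prove both lemmas in full.

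## 2. The model and the Index inequality

A *deterministic $s$-bit algorithm* is a finite automaton with at most $2^s$ states whose input letters are edges. An *$s$-bit algorithm* is a probability distribution over such automata. Thus computation and random bits are free.

An ordinary randomized streaming algorithm can be put in this form by tossing its coins in advance and storing the position in the stream. This adds $O(\log n)$ bits, which does not affect Corollary 2.

An algorithm *solves $\mathrm{Gap}(n,c,K)$ with error $\varepsilon$* if, for every stream of distinct edges forming a graph $G$ on $[n]$:

- it accepts with probability at most $\varepsilon$ when $\chi(G)\le c$;
- it accepts with probability at least $1-\varepsilon$ when $G$ contains a $K$-clique.

We allow the two cases to overlap. The edgeless graph is 1-colorable and contains a 1-clique, so

$$\text{no algorithm solves }\mathrm{Gap}(n,1,1)\text{ with error less than }1/2. \tag{1}$$

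This will be our base case.

**Lemma 3.** *Let $Z$ be uniform on $\{0,1\}^N$, and let $f$ be a function on $\{0,1\}^N$ taking at most $2^s$ values. Let $\Delta_i$ be the total variation distance between the law of $f(Z)$ given $Z_i=0$ and its law given $Z_i=1$. Then*
$$\frac1N\sum_{i=1}^N\Delta_i\le\sqrt{2s/N}.$$

*Proof.* Measure information in nats. The law of $f(Z)$ is the average of the two conditional laws, so it has distance $\Delta_i/2$ from each. The mutual information $I(Z_i;f(Z))$ is the average KL divergence of these conditional laws from the law of $f(Z)$. Pinsker's inequality, $\mathrm{KL}\ge2\,\mathrm{TV}^2$, gives $I(Z_i;f(Z))\ge\Delta_i^2/2$. Since the $Z_i$ are independent,
$$\tfrac12\sum_i\Delta_i^2\le\sum_i I(Z_i;f(Z))\le I(Z;f(Z))\le s.$$
Now apply Cauchy–Schwarz. ∎

## 3. Doubling the clique with one more color

A matching $M$ in a graph $F$ is *induced* if every edge of $F$ whose two ends are covered by $M$ belongs to $M$.

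Here is the idea. We feed an algorithm a random set $X$ of edges of $F$. We then feed it the input graph $H$, with each vertex replaced by the two ends of an edge *missing* from $X$. All these edges come from one induced matching. If $H$ has a $K$-clique, the resulting graph is only $K$ edges short of having a $2K$-clique, and the algorithm cannot remember that those edges were missing.

**Lemma 4 (Doubling).** *Let $c,t\ge1$ and $1\le K\le r$. Suppose a bipartite graph $F$ on at most $n$ vertices is the edge-disjoint union of $t$ induced matchings with $2r$ edges each. If an $s$-bit algorithm $A$ solves $\mathrm{Gap}(n,c+1,2K)$ with error $\varepsilon$, then some $s$-bit algorithm $A'$ solves $\mathrm{Gap}(r,c,K)$ with error*
$$\varepsilon+\sqrt{2sK/(rt)}.$$

*Proof.* Regard $F$ as a graph on $[n]$. Make the following random choices, independently of $A$ and of the input.

1. In each matching, independently, choose a uniformly random sequence of pairwise disjoint edge sets: $\lceil r/K\rceil$ *bundles* of size $K$, and one *reserve* of size $r-K$. They fit because $K\lceil r/K\rceil+r-K<2r$. Call this the *layout*. List all the bundles as $B_1,\dots,B_N$, where $N\ge rt/K$.
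2. Choose $i\in[N]$ uniformly and put $B=B_i$. Let $W$ be the union of $B$ and the reserve of its matching.
3. Keep each bundle other than $B$ independently with probability $1/2$. Let $X$ be the union of the kept bundles.
4. Choose a uniformly random bijection $\varphi:[r]\to W$.

The set $W$ is an induced matching of $F$ with $r$ edges, and it is disjoint from $X$.

For a stream $H$ on $[r]$, let $H^\varphi$ be the stream obtained by replacing each edge $uv$ by the four edges joining an end of $\varphi(u)$ to an end of $\varphi(v)$. All these edges are distinct. None lies in $F$, because $W$ is induced. Whenever we feed a set of edges to an algorithm, we use lexicographic order.

Algorithm $A'$ runs $A$ on $X$ followed by $H^\varphi$, and returns its answer. Once $X$, $\varphi$ and the automaton of $A$ are fixed, $A'$ is an automaton on the same states. It starts in the state reached after $X$, and it makes four transitions of $A$ for each edge of $H$. So $A'$ is an $s$-bit algorithm.

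**Colorable inputs.** Suppose $H$ has a proper coloring with colors $1,\dots,c$. For each vertex $v$ whose color is less than $c$, give that color to both ends of $\varphi(v)$. No edge of $H^\varphi$ becomes monochromatic. No edge of $X$ joins two colored vertices, because $W$ is induced and disjoint from $X$.

Every edge of $H$ has an end of color less than $c$, so every edge of $H^\varphi$ now has a colored end. The uncolored vertices therefore span a subgraph of the bipartite graph $F$, and two new colors suffice for them. We have used $(c-1)+2=c+1$ colors. Hence $A'$ accepts with probability at most $\varepsilon$.

**Inputs with a clique.** Suppose $S\subseteq[r]$ is a $K$-clique of $H$. For the analysis only, let $\psi:[r]\to W$ be a uniformly random bijection subject to $\psi(S)=B$. Choose it independently of the coins in step 3. We compare $A$ on three random streams:
$$\text{(a) } X,\ H^\varphi;\qquad\quad \text{(b) } X,\ H^\psi;\qquad\quad \text{(c) } X\cup B,\ H^\psi .$$
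Stream (a) is the one used by $A'$.

*Streams (a) and (b) have the same law.* The law of $(X,W,B)$ is invariant under every permutation of the edge set of $F$ that maps each matching to itself. Fix values of $X$ and $W$. The permutations that move only edges of $W$ preserve both of these sets, and they carry any $K$-subset of $W$ to any other. So, given $(X,W)$, the bundle $B$ is a uniform $K$-subset of $W$. It follows that, given $(X,W)$, the map $\psi$ is a uniform bijection onto $W$, just as $\varphi$ is.

*The acceptance probabilities on (b) and (c) differ by at most $\sqrt{2s/N}$.* Fix the automaton of $A$ and the layout. For $z\in\{0,1\}^N$, let $f(z)$ be the state reached after reading $\bigcup_{j:z_j=1}B_j$. Now condition also on $i$ and $\psi$. In the notation of Lemma 3:

- the state after $X$ has the law of $f(Z)$ given $Z_i=0$;
- the state after $X\cup B$ has the law of $f(Z)$ given $Z_i=1$.

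The remaining stream $H^\psi$ is fixed and is the same in both cases. The two acceptance probabilities thus differ by at most $\Delta_i$. Average over $\psi$ and the uniform index $i$ using Lemma 3, and then over the layout and the automaton.

*Stream (c) always contains a $2K$-clique.* Consider the $2K$ ends of the edges of $B=\psi(S)$. The two ends of one edge are joined in $B$. Ends of different edges are joined in $H^\psi$, because $S$ is a clique.

So $A$ accepts (c) with probability at least $1-\varepsilon$. Hence $A'$ accepts $H$ with probability at least $1-\varepsilon-\sqrt{2s/N}$. Since $N\ge rt/K$, the lemma follows. ∎

## 4. Many large induced matchings

**Lemma 5.** *Let $q\ge2$ and $\ell\ge1$ be integers, and put $b=(2q)^\ell$. Let $r$ be a power of $b$ with $1\le r\le b^{q\ell-3}$. Then some bipartite graph on at most $b^4r$ vertices is the edge-disjoint union of at least $r/b^q$ induced matchings with $2r$ edges each.*

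*Proof.* Write $r=b^{h-3}$, where $3\le h\le q\ell$, and let $m$ be the integer $b/(2q)$. For $x\in[b]^h$ and $a\in[m]^h$, both $\langle x,a\rangle$ and $\|a\|^2$ are positive integers of size at most
$$hbm\le \ell b^2/2\le b^3/2.$$
By the pigeonhole principle we can choose:

- a set $D\subseteq[m]^h$ of vectors of equal Euclidean length, with $|D|\ge m^h/b^3=r/(2q)^h\ge r/b^q$;
- for each $a\in D$, a set $P_a\subseteq[b]^h$ of $b^h/(b^3/2)=2r$ points on which $\langle\cdot,a\rangle$ is constant.

Take disjoint copies of $[b]^h$ and $[b+m]^h$ as the left and right sides. The number of vertices is at most
$$2b^h\Bigl(1+\frac1{2q}\Bigr)^{q\ell}\le 2e^{\ell/2}\,b^h\le 4^\ell b^h\le b^{h+1}=b^4r.$$
The graph is the union of the matchings
$$M_a=\{(x,\,x+a):x\in P_a\},\qquad a\in D.$$
They are edge-disjoint, since an edge determines $a$.

To see that $M_a$ is induced, suppose an edge of $M_{a'}$ joins $x$ to $y+a$, where $x,y\in P_a$. Then $a'=a+(y-x)$, and $y-x$ is orthogonal to $a$. Therefore
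$$\|a'\|^2=\|a\|^2+\|y-x\|^2.$$
Since $\|a'\|=\|a\|$, we get $x=y$, and the edge belongs to $M_a$. ∎

## 5. Proof of Theorem 1

Let $\ell$ be the largest integer with $(2q)^{q\ell^2}\le n$. The hypothesis gives $\ell\ge5$. Put $b=(2q)^\ell$ and $L=b^q$. The choice of $\ell$, together with $(\ell+1)^2\le\ell(\ell+3)$, gives
$$L^\ell\le n<L^{\ell+3}\qquad\text{and}\qquad \log L=q\ell\log(2q)\le\sqrt{q\log(2q)\log n}. \tag{2}$$

For $1\le c\le q$, let $n_c=b^{\,q\ell-4(q-c)}$. Then $n_q=L^\ell\le n$. By leaving the other vertices isolated, the given algorithm solves $\mathrm{Gap}(n_q,q,2^{q-1})$ with error $1/3$.

For $c=q-1,\dots,1$ in turn, put $r=n_c$ and $K=2^{c-1}$. Note that $r\ge L^{\ell-4}\ge L\ge K$. Lemma 5 gives a bipartite graph on at most $b^4r=n_{c+1}$ vertices, made of $t\ge r/L$ induced matchings of size $2r$. In particular, $rt\ge L^{2\ell-9}$. Lemma 4 therefore turns our $s$-bit algorithm for $\mathrm{Gap}(n_{c+1},c+1,2^c)$ into one for $\mathrm{Gap}(n_c,c,2^{c-1})$. The error grows by at most $\sqrt{2^qs/L^{2\ell-9}}$.

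After $q-1$ steps we have an algorithm for $\mathrm{Gap}(n_1,1,1)$. By (1),
$$\frac13+q\sqrt{\frac{2^qs}{L^{2\ell-9}}}\ \ge\ \frac12 .$$
Since $36q^22^q\le(2q)^{q+4}\le L$, this and (2) give
$$s\ \ge\ \frac{L^{2\ell-9}}{36q^22^q}\ \ge\ L^{2\ell-10}\ \ge\ \frac{n^2}{L^{16}}\ \ge\ n^2\cdot2^{-16\sqrt{q\log(2q)\log n}}.$$

Finally, if $q=o(\log n/\log\log n)$, then $q\log(2q)=o(\log n)$. The hypothesis then holds for all large $n$, and the bound is $n^{2-o(1)}$. ∎
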